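# A short proof of quasisymmetric rigidity for horizontal self-affine carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki, Ojala and Rossi proved that quasisymmetric maps between horizontal self-affine carpets are quasi-Lipschitz, and that these carpets are minimal for conformal Assouad dimension. We prove both theorems directly from the definitions, without tangents or measures. The rigidity proof gives a stronger conclusion: the maps are bi-Lipschitz up to a power of a logarithm.

## 1. Introduction

Let $\varphi_i(x)=\operatorname{diag}(\alpha_i,\beta_i)x+\tau_i$, $1\le i\le N$, be affine maps of $\mathbb R^2$, with $N\ge2$ and $0<|\beta_i|<|\alpha_i|<1$. We call their attractor $E=\bigcup_i\varphi_i(E)$ a *carpet* if the sets $\varphi_i(E)$ are pairwise disjoint. As is implicit in [KOR], we exclude the degenerate case where $E$ lies in a vertical line and is simply a self-similar Cantor set.

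Let $X$ be the convex hull of $E$. The carpet is *horizontal* if every vertical line meeting $X$ meets at least two of the sets $\varphi_i(X)$. We write $\pi$ for the projection to the first coordinate.

A homeomorphism $f$ between metric spaces is *$\eta$-quasisymmetric*, where $\eta$ is a homeomorphism of $[0,\infty)$, if
$$d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(fx,fy)\le\eta(t)\,d(fx,fz).$$
Its inverse is then quasisymmetric, with the function $1/\eta^{-1}(1/t)$.

The *Assouad dimension* $\dim_A Y$ is the infimum of those $p$ for which there is a constant $C$ such that, for all $0<r\le R$, every subset of $Y$ of diameter at most $R$ can be covered by at most $C(R/r)^p$ sets of diameter at most $r$.

**Theorem A.** *Let $f\colon E\to F$ be a quasisymmetric homeomorphism between horizontal carpets. There is $\kappa>0$ such that, for all sufficiently close distinct $x,y\in E$,*
$$\Big(\log\frac1{|x-y|}\Big)^{-\kappa}\le\frac{|fx-fy|}{|x-y|}\le\Big(\log\frac1{|x-y|}\Big)^{\kappa}.$$
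*In particular $f$ is quasi-Lipschitz, that is, $\log|fx-fy|/\log|x-y|\to1$ uniformly as $|x-y|\to0$.*

Thus $f$ and $f^{-1}$ are Hölder with every exponent below $1$, so $E$ and $F$ have the same Hausdorff dimension and the same upper and lower Minkowski dimensions.

**Theorem B.** *Let $E$ be a carpet such that $\pi E$ is a finite union of nondegenerate intervals, for example a horizontal carpet. Then $\dim_A Y\ge\dim_A E$ for every metric space $Y$ that is a quasisymmetric image of $E$. That is, $E$ is minimal for conformal Assouad dimension.*

### Previous results

The quasi-Lipschitz conclusion of Theorem A is [KOR, Theorem A], and I know of no other proof of it. The proof there has four stages:

1. It constructs weak tangents of quasisymmetric maps, using Assouad embeddings and the compactness theory of [DS].
2. It shows that a map is quasi-Lipschitz if its normalized weak tangents are uniformly bi-Lipschitz.
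3. It describes all weak tangents of a horizontal carpet and decomposes them into fibered spaces.
4. It extends the rigidity theorem of Le Donne and Xie [LX] to unions of fibered spaces.

Theorem B for horizontal carpets is [KOR, Theorem B]. It follows Mackay's work on Bedford–McMullen and Gatzouras–Lalley carpets [Ma]. The proof in [KOR] uses a Furstenberg-type construction of measures to find a weak tangent of maximal Hausdorff dimension, and then cites the minimality of products with an interval. The later minimality theorems of [BKR] and [AR], for other classes of self-affine sets, also use weak tangents.

The closing remarks of [KOR] sketch variants under weaker projection conditions. Our Theorem B includes those for minimality. Our Theorem A has the hypotheses of [KOR, Theorem A], with reflections allowed.

### What is new

All four stages above are replaced by two short lemmas. A carpet carries a natural ultrametric. We show that when a vertical pair of points slides horizontally through $E$, the ultrametric distance between their images stays *exactly constant*. The triangle inequality then compares the stretching of $f$ at scale $r$ with its stretching at a scale $r^\theta$, where $\theta<1$.

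Theorem B is proved independently, by one counting argument on a finite grid. Neither proof relies on any result from the references.

To my knowledge the logarithmic bound is new; [KOR] gives the distortion $|x-y|^{o(1)}$ with no rate. Section 5 adds a by-product that also appears to be new: for horizontal carpets of Bedford–McMullen type, $f$ is bi-Lipschitz.

Several ideas are borrowed. Subdividing a fiber at the scale of its distance to a parallel fiber, and then repeating the estimate for $f^{-1}$, comes from [LX, §3]. The use of the finitely many endpoints of cylinders of a fixed level comes from [KOR, §5]. The interplay of chains and ultrametrics is familiar from uniform disconnectedness [DS]. Section 4 is a discrete form of the classical length–volume argument for conformal dimension; see [P], [KL] and [Mu].

## 2. Cylinders

All statements above are invariant under bi-Lipschitz changes of metric, after enlarging $\kappa$. A carpet is totally disconnected, so if its projection contains an interval, it does not lie in a horizontal line. We may therefore rescale the axes so that the bounding rectangle of each carpet under consideration is $[0,1]^2$. **From now on $|\cdot|$ is the maximum norm.**

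A *cylinder* of level $n\ge0$ is a set $P=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}(E)$. Its bounding rectangle has width $w(P)=|\alpha_{i_1}\cdots\alpha_{i_n}|$ and height $h(P)=|\beta_{i_1}\cdots\beta_{i_n}|$. Its *children* are its $N$ subcylinders of level $n+1$. Put $u(x,x)=0$ and, for $x\ne y$,
$$u(x,y)=\text{the height of the smallest cylinder containing $x$ and $y$}.$$
Any two cylinders are nested or disjoint. Hence $u$ is an ultrametric:
$$u(x,y)\le\max\{u(x,z),u(z,y)\}.$$

Choose $\delta,\gamma\in(0,1)$ such that $|\beta_i|\ge\delta$, $|\alpha_i|\ge|\beta_i|^\gamma$ and $\operatorname{dist}(\varphi_iE,\varphi_jE)\ge\delta$ for $i\ne j$. Distinct children of $P$ are then at distance at least $\delta h(P)$, so
$$\delta\,u(x,y)\le|x-y|\le\max\{|\pi x-\pi y|,\;u(x,y)\}.\tag{1}$$

For $0<r<1$, an *$r$-row* is a maximal cylinder of height at most $r$. The $r$-rows form a finite partition of $E$. Any cylinder strictly containing an $r$-row has height greater than $r$. Therefore distinct $r$-rows $P,P'$ satisfy
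$$\delta r\le h(P)\le r,\qquad w(P)\ge(\delta r)^\gamma,\qquad\operatorname{dist}(P,P')\ge\delta r.\tag{2}$$

If $E$ is horizontal, then for every cylinder $P$,
$$\pi P\text{ is an interval, and each vertical line meeting $P$ meets at least two children of $P$.}\tag{3}$$
Indeed, the intervals $\pi\varphi_i(X)$ lie in $\pi X$ and cover it. So $\pi X$ and $\pi E$ are both the attractor of the projected system, and they coincide. Hence $\pi\varphi_i(X)=\pi\varphi_i(E)$. This gives (3) for $P=E$, and the general case is an affine image of this one.

## 3. Proof of Theorem A

Choose $\delta$ to work for both $E$ and $F$, and $\eta$ to work for both $f$ and $f^{-1}$. We write $u$ for the ultrametric of either carpet, and $\gamma$ for the exponent of $E$.

The first lemma says that the distance between the images of a vertical pair is comparable to their ultrametric distance.

**Lemma 1.** *There is $K\ge1$ such that $|fx-fy|\le K\,u(fx,fy)$ whenever $\pi x=\pi y$.*

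*Proof.* Let $x\neq y$, and let $Q$ be the smallest cylinder of $F$ containing $fx$ and $fy$. Put $g=h(Q)$ and $D=|fx-fy|$. We may assume $D>g$.

Since $\pi Q$ is an interval, there are points $x=z_0,z_1,\dots,z_n=y$ with images in $Q$ such that $\pi fz_j$ moves monotonically in steps of length at most $g$. By (1), $|fz_j-fz_{j-1}|\le g$, and each $fz_j$ is within $D$ of both $fx$ and $fy$.

By the ultrametric inequality and (1), some $j$ satisfies
$$u(z_{j-1},z_j)\ge u(x,y)\ge|x-y|.$$
One of the points $x,y$, call it $e$, satisfies $|fz_j-fe|\ge D/2$. Using (1) and then the quasisymmetry of $f^{-1}$ twice,
$$\delta|x-y|\le|z_j-z_{j-1}|\le\eta(2g/D)\,|z_j-e|\le\eta(2g/D)\,\eta(1)\,|x-y|.$$
Hence $2g/D\ge\eta^{-1}(\delta/\eta(1))$, which is a positive constant. ∎

Write $S(x,y)=|fx-fy|/|x-y|$, and fix $\theta\in(\gamma,1)$.

**Lemma 2.** *There are $r_0\in(0,1)$ and $L>1$ with the following property. If $x,y\in E$ and $0<|x-y|<r_0$, then there are $x',y'\in E$ with*
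$$|x'-y'|\ge|x-y|^\theta\qquad\text{and}\qquad S(x',y')\le L\,S(x,y).$$

*Proof.* Choose $\varepsilon\in(0,1)$ with $K\eta(\varepsilon/\delta)\le\delta$, and then $k\ge1$ with $\max_i|\beta_i|^k\le\varepsilon$. The projections of the level $k$ cylinders of $E$ have finitely many endpoints. Let $c$ be the least positive distance between two of them. Choose $r_0\in(0,1)$ so that $c(\delta r)^\gamma\ge r^\theta$ for $r<r_0$.

Let $r=|x-y|<r_0$, let $P$ be the $r$-row containing $x$, and put $h=h(P)$.

*Step 1: a sliding vertical pair.* Split $P$ into its subcylinders $k$ levels down. Each has height at most $\varepsilon h$. Let $A$ be the one containing $x$. By (3), the interval $\pi A$ is covered by the finitely many closed intervals $\pi B$, where $B$ runs over those subcylinders not in the same child of $P$ as $A$. So for one such $B$, the intersection $J=\pi A\cap\pi B$ is a nondegenerate interval containing $\pi x$. Rescaling $P$ to $E$ and using (2), we get
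$$|J|\ge c\,w(P)\ge c(\delta r)^\gamma\ge r^\theta.$$

For each $t\in J$ choose $a_t\in A$ and $b_t\in B$ with first coordinate $t$, taking $a_{\pi x}=x$. Since $u(a_t,b_t)=h$, (1) gives
$$\delta h\le|a_t-b_t|\le h,\qquad\text{and}\qquad|a_s-a_t|,\ |b_s-b_t|\le\varepsilon h\ \text{ if }|s-t|\le\varepsilon h.\tag{4}$$

*Step 2: the function $g(t)=u(fa_t,fb_t)$ is constant on $J$.* Let $|s-t|\le\varepsilon h$. By (4), quasisymmetry and Lemma 1,
$$|fa_s-fa_t|\le\eta(\varepsilon/\delta)\,|fa_t-fb_t|\le\eta(\varepsilon/\delta)\,K\,g(t)\le\delta\,g(t).\tag{5}$$
By (1), $u(fa_s,fa_t)\le g(t)$. In the same way, $u(fb_s,fb_t)\le g(t)$. The ultrametric inequality along $fa_s,fa_t,fb_t,fb_s$ now gives $g(s)\le g(t)$. Exchanging $s$ and $t$ gives equality. As $J$ is an interval, $g(t)$ has a constant value $g$.

Since $|x-b_{\pi x}|\le h\le|x-y|$, this value satisfies
$$\delta g\le|fx-fb_{\pi x}|\le\eta(1)\,|fx-fy|.\tag{6}$$

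*Step 3: the triangle inequality.* Let $x',y'$ be the points $a_t$ at the two ends of $J$. Then $|x'-y'|\ge|J|\ge r^\theta\ge\varepsilon h$. Divide $J$ into at most $2|J|/(\varepsilon h)$ intervals of length at most $\varepsilon h$, and sum (5) over them. Using (6) and $h\ge\delta r$, we obtain
$$S(x',y')\le\frac{2\delta g}{\varepsilon h}\le\frac{2\eta(1)}{\varepsilon\delta}\,S(x,y).\qquad∎$$

*Proof of Theorem A.* By compactness, $S\ge m$ for some $m>0$ on all pairs at distance at least $r_0$.

Let $0<r=|x-y|<r_0$. Apply Lemma 2 repeatedly until the current pair is at distance at least $r_0$. After $j$ applications the distance is at least $r^{\theta^j}$, so the number of applications is
$$n\le\frac{\log\log(1/r)}{\log(1/\theta)}+O(1).$$
Fix $\kappa>\log L/\log(1/\theta)$. For all sufficiently small $r$,
$$S(x,y)\ge mL^{-n}\ge(\log(1/r))^{-\kappa}.$$
This is the lower bound.

Now put $D=|fx-fy|$, which tends to $0$ uniformly as $r\to0$. Enlarging $\kappa$ if necessary, the lower bound for $f^{-1}$ gives $D/r\le(\log(1/D))^\kappa$. If $D\ge r$, this implies $D/r\le(\log(1/r))^\kappa$. If $D<r$, the upper bound is trivial. ∎

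## 4. Proof of Theorem B

Let $f\colon E\to(Y,d)$ be an $\eta$-quasisymmetric homeomorphism. We may assume $\dim_AY<\infty$. Fix $p>\dim_AY$ with $p\ne1$. It suffices to show that $\dim_AE\le p$. The constants $c,C,C'$ below depend only on $\eta$, $\delta$, $p$ and $Y$.

**A grid.** Fix an integer $M\ge2$. Let $Z\subset E$ be nonempty with diameter at most $R$, and put $r=R/M$. Let $P_1,\dots,P_n$ be the $r$-rows meeting $Z$.

Each $\pi P_i$ is a copy of $\pi E$ scaled by a factor of at least $(\delta R/M)^\gamma$. Since $\gamma<1$, there is $R_M\in(0,1)$ such that, for $R\le R_M$, all components of each $\pi P_i$ have length at least $2R$. Assume $R\le R_M$. We can then choose $z_{i,0}\in Z\cap P_i$ and $z_{i,1},\dots,z_{i,M}\in P_i$ with
$$\pi z_{i,j}=\pi z_{i,0}\pm jr,$$
where the sign depends only on $i$.

Let $G$ be the set of all these points. By (1), $|z_{i,j}-z_{i,j'}|=|j-j'|r$. Together with (2), this shows that distinct points of $G$ are at least $\delta r$ apart. Put $D=\operatorname{diam}f(G)$ and
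$$\ell_{ij}=\frac{d(fz_{i,j-1},fz_{i,j})}{D}\in(0,1]\qquad(1\le i\le n,\ 1\le j\le M).$$

**Three consequences of quasisymmetry.**

(a) Every point of $G$ is within $2R$ of $z_{i,0}$, and $|z_{i,0}-z_{i,M}|=R$. So $D\le2\eta(2)\,d(fz_{i,0},fz_{i,M})$. With $c=1/(4\eta(2))$, the triangle inequality gives
$$\sum_j\ell_{ij}\ge2c\quad\text{for each }i.$$

(b) One of $z_{i,0},z_{i,M}$ is at distance at least $Mr/2$ from $z_{i,j}$. So
$$\ell_{ij}\le\eta(2/M).$$

(c) For $z\in G\setminus\{z_{i,j}\}$ we have $\ell_{ij}D\le\eta(1/\delta)\,d(fz_{i,j},fz)$. So the points $fz_{i,j}$ with $\ell_{ij}>s$ are more than $sD/\eta(1/\delta)$ apart, and they lie in a set of diameter $D$. Since $p>\dim_AY$,
$$\#\{(i,j):\ell_{ij}>s\}\le Cs^{-p}\quad\text{for all }s>0.$$

**Counting the rows.** Combining (a), (b) and (c),
$$cn\le\sum_{i,j}\Big(\ell_{ij}-\frac cM\Big)_+=\int_{c/M}^\infty\#\{(i,j):\ell_{ij}>s\}\,ds\le C\int_{c/M}^{\eta(2/M)}s^{-p}\,ds.$$
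If $p<1$, the right side tends to $0$ as $M\to\infty$, which contradicts $n\ge1$. So $p>1$, and integration gives $n\le C'M^{p-1}$.

Each $Z\cap P_i$ lies in an $R\times r$ rectangle, which is a union of $M$ squares of side $r$. Thus, for every $R\le R_M$, every subset of $E$ of diameter at most $R$ is a union of at most $C'M^p$ sets of diameter at most $R/M$.

Iterating $k$ times gives at most $(C'M^p)^k$ sets of diameter at most $RM^{-k}$. Scales above $R_M$ cost only a constant factor, because $E$ is compact. Therefore
$$\dim_AE\le\frac{\log(C'M^p)}{\log M}=p+\frac{\log C'}{\log M}.$$
Letting $M\to\infty$ completes the proof. ∎

## 5. A by-product

This section is not needed for Theorems A and B. Call a carpet *homogeneous* if $\log|\alpha_i|/\log|\beta_i|$ does not depend on $i$. This holds, for example, for strongly separated Bedford–McMullen carpets.

**Corollary C.** *Every quasisymmetric homeomorphism $f\colon E\to F$ between homogeneous horizontal carpets is bi-Lipschitz.*

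*Proof.* There are $\gamma,\gamma'\in(0,1)$ such that $w=h^\gamma$ for the cylinders of $E$ and $w=h^{\gamma'}$ for those of $F$. Use the notation of the proof of Lemma 2, and put $D=|fx-fy|$. Implied constants are independent of $x$ and $y$.

By Step 2 and the ultrametric inequality, $u(fx,fa_t)\le g$ for all $t\in J$. So all the points $fa_t$ lie in the smallest cylinder containing $fx$ and $fb_{\pi x}$. This cylinder has height $g$ and width $g^{\gamma'}\ge g$.

If $|s-t|\ge h$, then (1), (4) and quasisymmetry give
$$\delta g\le|fa_t-fb_t|\le\eta(1)\,|fa_t-fa_s|.$$
So a $g^{\gamma'}\times g$ rectangle contains at least $|J|/h$ points whose mutual distances are at least $\delta g/\eta(1)$. Hence
$$r^{\gamma-1}\lesssim|J|/h\lesssim g^{\gamma'-1}.$$
Also $|x-y|\le\delta^{-2}|x-b_{\pi x}|$, so Lemma 1 gives $D\le\eta(\delta^{-2})Kg$. It follows that $D^{1-\gamma'}\lesssim r^{1-\gamma}$.

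The same argument for $f^{-1}$ gives the reverse inequality. Thus $D^{1-\gamma'}\asymp r^{1-\gamma}$ for all sufficiently close pairs. Theorem A forces $\gamma=\gamma'$, so $D\asymp r$ for these pairs. Compactness handles the remaining pairs. ∎

## References

[AR] R. Anttila and A. Rutar, *Fibre stability for dominated self-affine sets*, arXiv:2412.06579.

[BKR] B. Bárány, A. Käenmäki and E. Rossi, *Assouad dimension of planar self-affine sets*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1906.11007.

[DS] G. David and S. Semmes, *Fractured Fractals and Broken Dreams*, Oxford University Press, 1997.

[KL] S. Keith and T. Laakso, *Conformal Assouad dimension and modulus*, Geom. Funct. Anal. 14 (2004).

[KOR] A. Käenmäki, T. Ojala and E. Rossi, *Rigidity of quasisymmetric mappings on self-affine carpets*, Int. Math. Res. Not. 2018, no. 12, 3769–3799; arXiv:1607.02244.

[LX] E. Le Donne and X. Xie, *Rigidity of fiber-preserving quasisymmetric maps*, Rev. Mat. Iberoam. 32 (2016); arXiv:1501.02391.

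[Ma] J. M. Mackay, *Assouad dimension of self-affine carpets*, Conform. Geom. Dyn. 15 (2011), 177–187.

[Mu] M. Murugan, *Conformal Assouad dimension as the critical exponent for combinatorial modulus*, arXiv:2209.01187.

[P] P. Pansu, *Dimension conforme et sphère à l'infini des variétés à courbure négative*, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989).
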